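\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CP}{\C{\mathbb P}}
\newcommand{\E}{{\mathbf E}\,}
\newcommand{\Prob}{{\mathbf P}}
\newcommand{\T}{{\mathbf T}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\fcal}{\mathcal{F}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\pcal}{\mathcal{P}}
\newcommand{\tcal}{\mathcal{T}}
\newcommand{\ucal}{\mathcal{U}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\FS}{{\operatorname{FS}}}
\renewcommand{\phi}{\varphi}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{lem}[theo]{{\sc Lemma}}
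\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}
\newenvironment{defin}{\medskip\noindent{\it Definition:\/} }{\medskip}

\title[Large deviations of random holomorphic maps]
{Large Deviations of Random Holomorphic Maps to Projective Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a positive line bundle over a compact complex manifold $M$ of
dimension $m$. For $k\ge m$, a choice of $k+1$ independent Gaussian sections
of $L^N$ defines a random holomorphic map $M\to\CP^k$. The pull-backs of the
powers of the Fubini-Study form describe the simultaneous zeros of the random
linear system in each codimension. We prove that these forms, including the
volume form, satisfy a joint large deviation principle with speed
$(k+1)N^{m+1}/m!$. The rate function is the lower semicontinuous envelope of
the deficit of Monge-Amp\`ere energy, and it does not depend on $k$. The same
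principle holds for the Green currents and the measure of maximal entropy of a
random endomorphism of $\CP^m$. In place of a joint probability density, the
proof uses a sharp bound for negative moments of resultants. This bound comes
from degenerating the resultant to a product of determinants.
\end{abstract}

\maketitle

\section{Introduction}

The zeros of random holomorphic sections of a high power $L^N$ of a positive
line bundle can be examined on two scales. On balls of radius $1/\sqrt N$ their
correlations are universal, as Bleher, Shiffman and Zelditch showed in
\cite{BSZ}. On the scale of the manifold they are equidistributed \cite{SZ1},
and the natural question is how unlikely it is to observe some other
distribution. In random matrix theory this question is answered by a large
deviation principle (LDP) whose rate function is a logarithmic energy
\cite{BG}. There are analogous theorems for zeros on Riemann surfaces
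\cite{ZZ,Ze} and for determinantal point processes on complex manifolds
\cite{Bm,BlL}. All of them start from an explicit joint density of the points.

Zeros in several variables have no manageable joint density. Zeitouni and
Zelditch \cite{ZZ} pointed out this obstacle and asked whether their theorem
nevertheless extends to higher dimensions, suggesting that the rate function
might be extracted directly from the potentials. Shiffman, Zelditch and Zrebiec
\cite{SZZ} had obtained bounds of order $e^{-cN^{m+1}}$ for hypersurfaces in an
$m$-dimensional manifold. In higher codimension there are quantitative
equidistribution theorems \cite{DS1}, variance asymptotics \cite{SZ2} and
central limit theorems \cite{Gu}. The additional difficulty for an LDP is that
the distribution is then a nonlinear function of the potential, and this
function is discontinuous in the weak topology \cite{Ce}.

In this article we prove a full LDP, in all dimensions and codimensions, for
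{\it random holomorphic maps to projective space\/}, a topic which \cite{BSZ}
set aside for later study. Let $(L,h)$ be a positive hermitian line bundle over
a compact connected complex manifold $M$ of dimension $m$. We write
$dd^c=\frac{i}{2\pi}\partial\bar\partial$, $\om=c_1(L,h)$ and
$\om_\phi=\om+dd^c\phi$, and we let $\pcal$ denote the set of continuous
functions $\phi$ with $\om_\phi\ge0$. Pointwise norms of sections are taken with
respect to the powers of $h$, and we put
$$\|s\|_{N\phi}^2=\sup_M|s|^2e^{-N\phi}\,,\qquad s\in H^0(M,L^N)\,.$$

\begin{defin}
A sequence of hermitian norms $\|\cdot\|_N$ on $H^0(M,L^N)$ has {\it
potential\/} $u\in\pcal$ if
$e^{-\ep_NN}\|\cdot\|_{Nu}\le\|\cdot\|_N\le e^{\ep_NN}\|\cdot\|_{Nu}$ for some
sequence $\ep_N\to0$.
\end{defin}

The $\mathcal L^2$ norms of \cite{BSZ} have potential $0$; other examples are
given in \S\ref{s-examples}. We fix norms with potential $u$, and we let $\ga_N$
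be the Gaussian probability measure with density proportional to
$e^{-\|s\|_N^2}$. Let $k=k_N\ge m$ be any sequence of integers, and let
$s=(s_0,\dots,s_k)$ consist of independent sections with law $\ga_N$. For large
$N$ they almost surely have no common zero, so they define a holomorphic map
$\Phi_s:M\to\CP^k$. We set
$$\phi_s=\frac1N\log\Big(\frac1{k+1}\sum_{j=0}^k|s_j|^2\Big)\,,\qquad
\om_s=\om_{\phi_s}=\frac1N\Phi_s^*\om_\FS\,.$$
The form $N^j\om_s^j$ is the average of the simultaneous zero currents of $j$
linear combinations of $s_0,\dots,s_k$. Most of these zero currents, divided by
$N^j$, are close to $\om_s^j$ (see \cite{RS,DS1}). In particular, when $k=m$ the
measure $\om_s^m$ describes the distribution of the points in a typical fiber of
$\Phi_s$.

Let $\tcal$ be the space of $m$-tuples $\T=(T_1,\dots,T_m)$, where $T_j$ is a
closed positive $(j,j)$-current in the class $c_1(L)^j$. It is compact and
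metrizable in the weak topology. For $\phi\in\pcal$ we write
$$\T(\phi)=(\om_\phi,\om_\phi^2,\dots,\om_\phi^m)\,,\qquad
\ecal(\phi)=\frac1{m+1}\sum_{j=0}^m\int_M\phi\,\om_\phi^j\wedge\om^{m-j}\,,$$
the products being those of Bedford and Taylor. Thus $\ecal$ is the
Monge-Amp\`ere energy. The speed and the rate function are
\begin{gather}
a_N=\frac{(k_N+1)N^{m+1}}{m!}\,,\nonumber\\
I(\T)=\inf\Big\{\liminf_{i\to\infty}\big(\ecal(u)-\ecal(\phi_i)\big):\
\phi_i\in\pcal,\ \phi_i\le u,\ \T(\phi_i)\to\T\Big\}\,,\label{rate}
\end{gather}
where $\inf\emptyset=+\infty$. By construction $I$ is lower semicontinuous. Our
main result is the following.

\begin{theo}\label{main}
The random tuples $\T_s=(\om_s,\om_s^2,\dots,\om_s^m)$ satisfy the LDP in $\tcal$
with speed $a_N$ and rate function $I$. That is, for $\ucal\subset\tcal$ open
and $\fcal\subset\tcal$ closed,
\begin{align*}
\liminf_{N\to\infty}a_N^{-1}\log\Prob(\T_s\in\ucal)&\ge-\inf_\ucal I\,,\\
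\limsup_{N\to\infty}a_N^{-1}\log\Prob(\T_s\in\fcal)&\le-\inf_\fcal I\,.
\end{align*}
The only zero of $I$ is $\T(u)$.
\end{theo}

By Varadhan's lemma \cite{DZ}, we obtain for each continuous real function $F$
on $\tcal$ a formula in which no envelope appears:
$$\lim_{N\to\infty}\frac1{a_N}\log\E e^{a_NF(\T_s)}
=\sup_{\phi\in\pcal,\ \phi\le u}\big[F(\T(\phi))+\ecal(\phi)-\ecal(u)\big]\,.$$
The rate function is universal in the sense that it is independent of the number
of sections and depends on the inner products only through $u$. For $m=1$ it is
the functional of \cite{ZZ}. When $k+1\ge\dim H^0(M,L^N)$, the form $\om_s$ is
the Bergman metric given by a Wishart matrix, a model of the kind studied in
\cite{FKZ}.

For $m\ge2$, the theorem cannot be deduced by the contraction principle from an
LDP for the $(1,1)$-form $\om_s$. Indeed, we show in \S\ref{s-rate} that $I$ can
be finite at tuples with $T_1=\om$ and $T_2\ne\om^2$. Thus the higher powers can
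deviate, at the same speed, while $\om_s$ itself appears typical.

When $M=\CP^m$, $L=\ocal(1)$ and $k=m$, the map $\Phi_s$ is a random endomorphism
of degree $N$. Let $G_s=\lim_{l\to\infty}N^{-l}(\Phi_s^{\circ l})^*\om_\FS$ be
its Green current. Then $G_s^m$ is the measure of maximal entropy, which is also
the limit distribution of the repelling periodic points (see \cite{DS2}).

\begin{theo}\label{dyn}
For random endomorphisms of $\CP^m$, the tuples $(G_s,G_s^2,\dots,G_s^m)$ satisfy
the LDP with speed $(m+1)N^{m+1}/m!$ and rate function $I$.
\end{theo}

In some cases the variational problem can be solved explicitly. The next result
is a higher-dimensional analogue of an example in \cite{ZZ}.

\begin{cor}\label{kac}
Fix $k\ge m$, and let $s_0,\dots,s_k$ be polynomials of degree $N$ on $\C^m$ with
independent standard complex Gaussian coefficients. Let
$P_r=\{z:\max|z_j|<r\}$. Then for $0<r<1$ and $0<p<1$,
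$$\lim_{N\to\infty}\frac1{N^{m+1}}\log\Prob\Big(\int_{P_r}\om_s^m>p\Big)
=-\frac{2(k+1)}{(m+1)!}\;p^{1+1/m}\,\log\frac1r\,.$$
When $k=m$, the same formula holds with $G_s^m$ in place of $\om_s^m$.
\end{cor}

All of these results rest on a single inequality. For $A>0$, write
$\phi^A=\max(\phi,-A)$.

\begin{theo}\label{key}
For each fixed $A>0$,
$$\E\exp\Big(a_N\big(\ecal(u)-\ecal(\phi_s^A)\big)\Big)\le e^{o(a_N)}\,.$$
\end{theo}

Here is an outline of the proof. The potential $\phi_s$ is itself essentially a
competitor in (\ref{rate}). Hence Theorem \ref{key} gives the upper bound in
Theorem \ref{main}, and we never need to identify the ways in which a deviation
can occur. The lower bound then follows from a change of Gaussian measure and
the volume asymptotics of Berman and Boucksom \cite{BB}.

To prove Theorem \ref{key}, we reduce to the case $k=m$. In this case the energy
of $\phi_s$ is, up to normalization, the logarithm of the modulus of the
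resultant of $s_0,\dots,s_m$; this is the known relation between the energy and
Chow norms \cite{Zh,PS}. We must therefore bound the moments
$\E|\Res|^{-2t}$ for all $t<1/m!$. A theorem of Berndtsson \cite{Be} implies that
such a moment can only increase when the resultant is replaced by an initial
form. This is an exact form of the semicontinuity of singularity exponents
\cite{DK}, and the use of convexity along a degeneration is in the spirit of
\cite{BL}. After two degenerations, the theorem of Kapranov, Sturmfels and
Zelevinsky \cite{KSZ} leaves us with a product of small Gaussian determinants
indexed by the simplices of a triangulation. The exponent $1/m!$ appears because
a cube is divided into $m!$ simplices.

We emphasize that our results concern the zeros averaged over the linear system.
We do not prove an LDP for the zero set of a single $m$-tuple of sections when
$m\ge2$, nor do we treat the almost complex setting of \cite{BSZ}.

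\section{Line bundles and the Monge-Amp\`ere energy}

We begin with the facts about energy and Gaussian measures that will be needed.
We write $V=\int_M\om^m$ and
$$d_N=\dim H^0(M,L^N)=VN^m/m!+O(N^{m-1})\,.$$

\subsection{Energy and convergence of currents}

The functional $\ecal$ is concave on $\pcal$, and for $\phi,\psi\in\pcal$ we have
\begin{gather}
\ecal(\phi)-\ecal(\psi)=\frac1{m+1}\sum_{j=0}^m\int_M(\phi-\psi)\,
\om_\phi^j\wedge\om_\psi^{m-j}\,,\label{cocycle}\\
\ecal(\psi)\le\ecal(\phi)+\int_M(\psi-\phi)\,\om_\phi^m\label{concave}
\end{gather}
(see \cite{BB}). In particular $\ecal$ is increasing, and
$\ecal(\phi+c)=\ecal(\phi)+cV$ for constants $c$. We metrize $\tcal$ by
$$\dist(\T,\T')=\sum_{j=1}^m\ \sup\big\{|(T_j-T_j',\chi)|:
\|\chi\|_{\mathcal C^2}\le1\big\}\,.$$
Estimates of the following type are standard (cf.\ \cite{BBGZ}).

\begin{lem}\label{cont}
Given $B,\rho>0$, there are $\eta,A_0>0$ such that the following hold for
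$\phi,\psi\in\pcal$.
\begin{enumerate}
\item[{\rm i)}] If $\psi\le\phi\le0$, $\ecal(\psi)\ge-B$ and
$\ecal(\phi)-\ecal(\psi)\le\eta$, then $\dist(\T(\phi),\T(\psi))\le\rho$.
\item[{\rm ii)}] If $\phi\le0$, $A\ge A_0$ and $\ecal(\phi^A)\ge-B$, then
$\dist(\T(\phi),\T(\phi^A))\le\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
i) Put $g=\phi-\psi\ge0$ and
$b_l=\max_i\int g\,\om^l\wedge\om_\phi^i\wedge\om_\psi^{m-l-i}$. By
(\ref{cocycle}), $b_0\le(m+1)\eta$. Let
$S=\om^l\wedge\om_\phi^i\wedge\om_\psi^{m-1-l-i}$, and let $w=(\phi+\psi)/3$, so
that $\psi\le w\le0$ and $3\om_w=\om+\om_\phi+\om_\psi$. Integration by parts
gives
\begin{align*}
\int g\,\om\wedge S&=\int g\,\om_\phi\wedge S+\int dg\wedge d^c\phi\wedge S\,,\\
\int dg\wedge d^cg\wedge S&=\int g\,(\om_\psi-\om_\phi)\wedge S\le b_l\,,\\
\int d\phi\wedge d^c\phi\wedge S&\le\int|\phi|\,\om_\phi\wedge S
\le3^{m+1}\int|w|\,\om_w^m\le3^{m+1}(m+1)B\,.
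\end{align*}
By the Cauchy-Schwarz inequality, $b_{l+1}\le b_l+C\sqrt{Bb_l}$. Hence all the
$b_l$ tend to $0$ with $\eta$, uniformly in $\phi$ and $\psi$. Since
$$\om_\phi^j-\om_\psi^j=dd^c\Big(g\sum_{i<j}\om_\phi^i\wedge\om_\psi^{j-1-i}\Big)\,,$$
the distance is at most $C\max_lb_l$.

ii) The currents $\om_\phi^j$ and $\om_{\phi^A}^j$ agree on the open set
$\{\phi>-A\}$, and they have the same total mass. They therefore have the same
mass on the complement, and this mass is at most
$A^{-1}\int|\phi^A|\,\om_{\phi^A}^j\wedge\om^{m-j}\le(m+1)B/A$.
\end{proof}

\subsection{Gaussian measures}

Suppose that $\|\cdot\|\le\|\cdot\|'$ are hermitian norms on a finite-dimensional
space, with unit balls $B\supset B'$ and Gaussian measures $\ga,\ga'$. Comparing
densities, we see that
\begin{equation}\label{compare}
\ga'\le\frac{\vol B}{\vol B'}\;\ga\,.
\end{equation}
The volume ratios that we need are given by the following theorem.

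\begin{theo}\label{bb} {\rm (\cite{BB}, Theorem A)} For $\phi,\psi\in\pcal$,
$$\log\frac{\vol\{s:\|s\|_{N\phi}\le1\}}{\vol\{s:\|s\|_{N\psi}\le1\}}
=\frac{N^{m+1}}{m!}\big(\ecal(\phi)-\ecal(\psi)\big)+o(N^{m+1})\,.$$
\end{theo}

The same formula then holds for hermitian norms with potentials $\phi$ and
$\psi$. We also record two elementary bounds.

\begin{lem}\label{sup}
For each $\ep>0$, we have
$a_N^{-1}\log\Prob\big(\sup(\phi_s-u)>\ep\big)\to-\infty$.
\end{lem}

\begin{proof}
For large $N$, the event implies that $\sum_j\|s_j\|_N^2>(k+1)e^{\ep N/2}$. Since
$\E\exp(\frac12\|s_j\|_N^2)=2^{d_N}$, its probability is at most
$\exp[(k+1)(d_N-\frac12e^{\ep N/2})]$.
\end{proof}

\begin{lem}\label{division}
Let $\zeta$ be a nonzero holomorphic section of a fixed power of $L$, and let
$v\in\pcal$. Then $\|s\|_{Nv}^2\le e^{o(N)}\sup_M|\zeta s|^2e^{-Nv}$, uniformly for
$s\in H^0(M,L^N)$.
\end{lem}

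\begin{proof}
Let $\ep>0$. By the sub-mean value inequality, the value of $\log|s|^2-Nv$ at any
point exceeds its mean over a coordinate ball about that point by at most
$\ep N$, provided that the radius is small in terms of $\ep$. The means of
$\log|\zeta|^2$ over these balls are bounded below by a constant depending only
on $\ep$ and $\zeta$.
\end{proof}

\subsection{Model examples}\label{s-examples}

For any $u\in\pcal$, the norms $\|s\|_N^2=\int_M|s|^2e^{-Nu}\om^m$ have potential
$u$, again by the sub-mean value inequality. The case $u=0$ is the ensemble of
\cite{SZ1,BSZ}. More generally, the $\mathcal L^2$ norms given by a
Bernstein-Markov measure on a regular weighted compact set have as their
potential the extremal function of that set \cite{BB}. This is the setting of
\cite{ZZ}.

In the ensemble of Corollary \ref{kac}, we have $M=\CP^m$, $h$ is the
Fubini-Study metric, and the monomials are orthonormal. Let
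\begin{equation}\label{ur}
u_r=\log\frac{\max(r^2|z_0|^2,|z_1|^2,\dots,|z_m|^2)}{|z_0|^2+\cdots+|z_m|^2}\,.
\end{equation}
Then $\|s\|_{Nu_1}$ is the supremum of the polynomial $s$ on the unit torus, which
lies between $\|s\|_N$ and $\sqrt{d_N}\,\|s\|_N$. So the potential is $u_1$.

\section{Negative moments of resultants}

In this section we prove a version of Theorem \ref{key} for one special Gaussian
measure. Constants $C$ may depend on the choices made in \S\ref{s-model}, but not
on the degree $n$ or on the parameter $\de$ introduced below.

\subsection{A hypersurface model}\label{s-model}

Choose $q$ such that $L^q$ is very ample, and put $D=q^mV$. Generic sections
$x_0,\dots,x_m,y\in H^0(M,L^q)$ have the following properties:
\begin{enumerate}
\item[i)] $x_0,\dots,x_m$ have no common zero, so they define a finite map
$\pi:M\to\CP^m$ of degree $D$;
\item[ii)] the fiber $\{x_1=\cdots=x_m=0\}$ consists of $D$ distinct points, at
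which $y/x_0$ takes distinct values $\la_1,\dots,\la_D$.
\end{enumerate}
The characteristic polynomial of $y$ with respect to $\pi$ is a form $P(x,y)$ of
degree $D$, monic in $y$, and
\begin{equation}\label{P0}
P(x_0,0,\dots,0,y)=\prod_{i=1}^D(y-\la_ix_0)\,.
\end{equation}
It is a power of the minimal polynomial of $y$, so it is irreducible by
(\ref{P0}). Thus $[x:y]$ maps $M$ birationally onto the hypersurface
$X=\{P=0\}\subset\CP^{m+1}$. For $(M,L)=(\CP^m,\ocal(1))$ we take $q=D=1$ and
$y=0$.

Let $W_n$ be the space of forms of degree $n$ in $(x,y)$ that have degree less
than $D$ in $y$. It is the degree $n$ part of $\C[x,y]/(P)$, and we regard it as a
subspace of $H^0(M,L^{qn})$. Its dimension is $Dn^m/m!+O(n^{m-1})$. Each
$f\in W_n$ can be written uniquely as
$$f=\sum_{\al\in\Delta_n}x_1^{\al_1}\cdots x_m^{\al_m}\,b_\al(x_0,y)\,,\qquad
\Delta_n=\{\al\in\Z_{\ge0}^m:|\al|\le n\}\,,$$
where $b_\al$ is a form of degree $n-|\al|$, and $b_\al(1,y)$ is an arbitrary
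polynomial of degree less than $D_\al=\min(D,n-|\al|+1)$. We put
$$c_{i\al}(f)=b_\al(1,\la_i)\quad(1\le i\le D)\,,\qquad
\|f\|_*^2=\sum_{\al\in\Delta_n}\sum_{i\le D_\al}|c_{i\al}(f)|^2\,.$$
Let $\ga_*$ be the Gaussian measure of the norm $\|\cdot\|_*$. Under $\ga_*$, the
variables $c_{i\al}$ with $i\le D_\al$ are independent standard Gaussians. By
Lagrange interpolation, each of the remaining $c_{i\al}$ is a linear combination
of those with the same $\al$, with coefficients adding up to $1$. Hence every
$c_{i\al}$ has variance at least $1/D$. Finally, we define the following functions
on $M$:
$$K_n=\int|f|^2\,d\ga_*(f)\,,\qquad v=\frac1q\log\max_j|x_j|^2\in\pcal\,.$$

\begin{lem}\label{model}\
\begin{enumerate}
\item[{\rm i)}] We have $|f|^2\le\|f\|_*^2K_n$ for $f\in W_n$, and
$K_n\le Cn^me^{qnv}$.
\item[{\rm ii)}] We have $\|f\|_*\le C^n\sup_M|f|$ for $f\in W_n$.
\item[{\rm iii)}] For each $N$ there are an integer $n$ with $N\le qn\le N+C$ and a
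nonzero section $\zeta$ of $L^{qn-N}$, taken from a fixed finite list, such that
$|\zeta|\le1$ and $\zeta\cdot H^0(M,L^N)\subset W_n$.
\end{enumerate}
\end{lem}

\begin{proof}
i) The first inequality is Cauchy-Schwarz. Each element of the orthonormal basis
dual to the coordinates $c_{i\al}$ is a monomial in $x$ times one of finitely many
forms in $(x_0,y)$. Since $|y|\le C\max|x_j|$ on $M$, its squared pointwise norm is
at most $Ce^{qnv}$.

ii) Write $f=\sum_{l<D}f^l(x)y^l$. Over a small closed polydisk about
$[1:0:\cdots:0]$, the map $\pi$ is unramified and $y/x_0$ separates the sheets.
Lagrange interpolation bounds the polynomials $f^l(1,x_1,\dots,x_m)$ on this
polydisk by $C^n\sup_M|f|$. Now apply the Cauchy estimates.

iii) Fix $0\le j<q$. The graded module $\bigoplus_{l\ge0}H^0(M,L^{ql+j})$ is finitely
generated over $\C[x]$, because $\pi$ is finite. Multiply its homogeneous
generators by one nonzero section, so that they become sections of powers of
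$L^q$. Since $M\to X$ is birational, the products are quotients of forms in
$(x,y)$. Multiplying by a common denominator and by a small constant, we obtain a
section $\zeta$ that works for all $N\equiv j\pmod q$.
\end{proof}

\subsection{The resultant and the energy}

For $f=(f_0,\dots,f_m)\in W_n^{m+1}$, let
$$R(f)=\Res(P,f_0,\dots,f_m)$$
be the classical resultant of $m+2$ forms in $m+2$ variables. We use the
following standard properties (\cite[Ch.~3]{CLO}, \cite[Chs.~3, 13]{GKZ}).
\begin{enumerate}
\item[(R1)] The resultant is multiplicative in each argument and symmetric up to
sign. A linear substitution of the variables multiplies it by a power of the
determinant. Moreover, $\Res(y-\la x_0,f_0,\dots,f_m)$ is, up to sign, the
resultant of the forms $f_j(x,\la x_0)$.
\item[(R2)] We have $R(x_0^n,\dots,x_m^n)=\pm1$, since $P$ is monic in $y$, and
$R(Hf)=(\det H)^{Dn^m}R(f)$ for all $(m+1)\times(m+1)$ matrices $H$.
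\item[(R3)] (Poisson's formula) For generic $f_1,\dots,f_m$, the function
$f_0\mapsto R(f)$ is a nonzero constant times the product of the values of $f_0$
at the common zeros of $f_1,\dots,f_m$ in $X$, or equivalently in $M$.
\end{enumerate}

Fix $0<\de\le1$. Let $H$ be an $(m+1)\times(m+1)$ matrix of independent standard
complex Gaussians, and let $g\in W_n^{m+1}$ be an independent tuple with law
$\ga_*^{m+1}$. We write $\kappa=\E\log|\det H|^2$. For $f\in W_n^{m+1}$ and a
nonzero polynomial $Q$ on $W_n^{m+1}$, we define
\begin{align*}
\Psi_Q(f)&=\E\log|Q(Hf+\de g)|^2\,,\\
\psi_f&=\frac1{qn}\log\Big(\sum_j|f_j|^2+\de^2K_n\Big)\in\pcal\,.
\end{align*}

\begin{lem}\label{energy}
$\quad(m+1)(qn)^{m+1}\big(\ecal(v)-\ecal(\psi_f)\big)\le-\Psi_R(f)+\kappa Dn^m$.
\end{lem}

\begin{proof}
To a nondegenerate centered complex Gaussian measure $\nu$ on $W_n$ we associate
the potential $\psi^\nu=\frac1{qn}\log\int|t|^2d\nu(t)$. We claim that
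\begin{equation}\label{chow}
\int\log|R|^2\,d\nu^{m+1}=(m+1)(qn)^{m+1}\ecal(\psi^\nu)+c_n\,,
\end{equation}
where $c_n$ does not depend on $\nu$. To compare two measures $\nu,\nu'$, we change
the law of one argument of $R$ at a time. By (R3), if the other $m$ arguments are
held fixed, such a change alters the mean of $\log|R|^2$ by
$qn\sum_z(\psi^\nu-\psi^{\nu'})(z)$, where $z$ runs over their common zeros. If
$j$ of these arguments have law $\nu$ and $m-j$ have law $\nu'$, then their
expected zero measure is
$(qn)^m\om_{\psi^\nu}^j\wedge\om_{\psi^{\nu'}}^{m-j}$ (see \cite[\S2]{SZ2}). Summing
over $j$ and using (\ref{cocycle}), we obtain (\ref{chow}).

The components of $Hf+\de g$ are independent, and their common law has potential
$\psi_f$. Thus
$$\Psi_R(f)=(m+1)(qn)^{m+1}\ecal(\psi_f)+c_n\,.$$
To bound $c_n$, take $f=(x_0^n,\dots,x_m^n)$ and let $\de\to0$. For this tuple
$\psi_f\ge v$, while $\limsup_{\de\to0}\Psi_R(f)\le\kappa Dn^m$ by (R2) and Fatou's
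lemma. Hence $c_n\le\kappa Dn^m-(m+1)(qn)^{m+1}\ecal(v)$.
\end{proof}

\subsection{Degeneration to a product of determinants}

A weight $w:\Delta_n\to\Z$ defines an action of $\C^*$ on $W_n$, in which $\tau$
multiplies $b_\al$ by $\tau^{w(\al)}$. We let it act diagonally on $W_n^{m+1}$. For
a nonzero polynomial $Q$, there is a unique integer $l$ such that
$Q_\tau(f)=\tau^{-l}Q(\tau\cdot f)$ is a polynomial in $(\tau,f)$ with $Q_0\ne0$. We
call $\ini_wQ=Q_0$ the {\it initial form\/} of $Q$.

\begin{lem}\label{monotone} For all $t>0$,
$$\int e^{-t\Psi_Q}\,d\ga_*^{m+1}\le\int e^{-t\Psi_{\ini_wQ}}\,d\ga_*^{m+1}\,.$$
\end{lem}

\begin{proof}
Berndtsson's theorem \cite{Be} states that if $F$ is plurisubharmonic on
$\C\times\C^d$ and $F(\tau,e^{i\vartheta}f)=F(\tau,f)$ for all real $\vartheta$,
then
$$\Lambda(\tau)=-\log\int_{\C^d}e^{-F(\tau,f)}\,df$$
is subharmonic or identically $-\infty$. We apply it to
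$$F(\tau,f)=t\,\Psi_{Q_\tau}(f)+\sum_j\|f_j\|_*^2\,.$$
The first term is an average of logarithms of moduli of polynomials in
$(\tau,f)$, so $F$ is plurisubharmonic. It has the required invariance, because
$e^{i\vartheta}H$ has the same law as $H$.

If $|\xi|=1$, then $\xi$ acts unitarily on $(W_n,\|\cdot\|_*)$, and its action
commutes with $H$. Therefore $F(\xi\tau,f)=F(\tau,\xi\cdot f)$, and $\Lambda$ depends
only on $|\tau|$. The sub-mean value inequality gives $\Lambda(0)\le\Lambda(1)$,
which is the assertion.
\end{proof}

Next we describe the standard (Freudenthal) triangulation $\Sigma_n$ of the convex
hull of $\Delta_n$. In the lattice coordinates $t_j=\al_j+\cdots+\al_m$, this convex
hull is $\{n\ge t_1\ge\cdots\ge t_m\ge0\}$. We cut it along the hyperplanes on which
some $t_j$ or $t_i-t_j$ is an integer. Each resulting $m$-simplex $\sigma$ is
unimodular, and its vertices have the form
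\begin{equation}\label{simplex}
\al^l=\al^0+e_{\varpi(1)}+\cdots+e_{\varpi(l)}\qquad(0\le l\le m)\,,
\end{equation}
where $\varpi$ is a permutation and the $e_j$ are the unit vectors in the
coordinates $t$. The triangulation is induced by the weight
$$w_2=\sum_jt_j^2+\sum_{i<j}(t_i-t_j)^2\,.$$
Indeed, if each square is interpolated linearly between consecutive integers, we
obtain a convex function whose domains of linearity are the simplices of
$\Sigma_n$. For $\sigma\in\Sigma_n$ and $1\le i\le D$, we put
$$[\sigma]_i(f)=\det\big(c_{i\al^l}(f_j)\big)_{0\le j,l\le m}\,.$$

\begin{lem}\label{initial}
Let $w_1(\al)=-|\al|$. Then
$\displaystyle\ \ini_{w_2}\ini_{w_1}R=\pm\prod_{i=1}^D\prod_{\sigma\in\Sigma_n}[\sigma]_i$.
\end{lem}

\begin{proof}
The action given by $w_1$ replaces $x_1,\dots,x_m$ by $x_1/\tau,\dots,x_m/\tau$. By
(R1), $R(\tau\cdot f)$ is a power of $\tau$ times
$$\Res\big(P(x_0,\tau x_1,\dots,\tau x_m,y),f_0,\dots,f_m\big)\,.$$
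By (\ref{P0}) and (R1), the value of this polynomial at $\tau=0$ is
$$\pm\prod_{i=1}^D\Res\big(f_0(x,\la_ix_0),\dots,f_m(x,\la_ix_0)\big)\,.$$
The coefficients of $f_j(x,\la_ix_0)$ are the numbers $c_{i\al}(f_j)$. For each fixed
$i$ these are linearly independent functionals of $f_j$. Hence no factor vanishes
identically, and the product is $\ini_{w_1}R$.

Now consider the resultant of $m+1$ forms of degree $n$ in $m+1$ variables. By the
theorem of Kapranov, Sturmfels and Zelevinsky (\cite{KSZ}; see
\cite[Ch.~8, \S3]{GKZ}), its initial form for a weight that induces a
triangulation is $\pm\prod_\sigma[\sigma]^{\operatorname{vol}\sigma}$. Here $[\sigma]$
is the determinant of the coefficients indexed by the vertices of $\sigma$, and
$\operatorname{vol}$ is the normalized lattice volume, which in our case is $1$. We
apply this to each of the $D$ factors.
\end{proof}

\begin{lem}\label{dets}
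Let $c_\al$, $\al\in\Delta_n$, be independent standard Gaussian vectors in
$\C^{m+1}$, and let $0<\theta<1$. For any set $\Sigma'\subset\Sigma_n$ of
$m$-simplices,
$$\E\prod_{\sigma\in\Sigma'}|\det(c_{\al^0},\dots,c_{\al^m})|^{-2\theta/m!}
\le\Gamma(1-\theta)^{(m+1)\#\Delta_n}\,.$$
\end{lem}

\begin{proof}
First let $U_0,\dots,U_m$ be subspaces of $\C^{m+1}$ with $\dim U_l\le l$. We can
choose orthonormal vectors $\xi_m,\xi_{m-1},\dots,\xi_0$, in this order, with
$\xi_l\perp U_l$, since $\xi_l$ is subject to at most $l+(m-l)=m$ linear conditions.
Then $\dist(c,U_l)\ge|\langle c,\xi_l\rangle|$. If $c$ is a standard Gaussian vector,
the variables $\langle c,\xi_l\rangle$ are independent. Hence for any
$J\subset\{0,\dots,m\}$,
\begin{equation}\label{flag}
\E\prod_{l\in J}\dist(c,U_l)^{-2\theta}\le\Gamma(1-\theta)^{\#J}
\le\Gamma(1-\theta)^{m+1}\,.
\end{equation}

With the vertices of each simplex ordered as in (\ref{simplex}), we write
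$$|\det(c_{\al^0},\dots,c_{\al^m})|=\prod_{l=0}^m
\dist\big(c_{\al^l},\operatorname{span}(c_{\al^0},\dots,c_{\al^{l-1}})\big)\,,$$
and we assign the $l$-th factor to the vertex $\al^l$. Call $t_1+\cdots+t_m$ the
height of a vertex. The factors assigned to $\al$ involve only $c_\al$ and vectors
of smaller height. There is at most one such factor for each pair $(\varpi,l)$. We
sort them into $m!$ groups according to $\varpi$. By H\"older's inequality and
(\ref{flag}), the integral over $c_\al$ of their product, raised to the power
$-2\theta/m!$, is at most $\Gamma(1-\theta)^{m+1}$, whatever the values of the other
vectors. The lemma follows by integrating out the $c_\al$ in order of decreasing
height.
\end{proof}

We can now prove the main estimate of this section. Put
$p_n=(m+1)(qn)^{m+1}/m!$.

\begin{theo}\label{special}
For $0<\theta<1$ and $0<\de\le1$,
$$\log\int\exp\Big(\theta p_n\big(\ecal(v)-\ecal(\psi_f)\big)\Big)\,d\ga_*^{m+1}(f)
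\le C_\theta\,n^m+C(D-1)\,n^{m-1}\log\frac1\de\,.$$
\end{theo}

\begin{proof}
Let $t=\theta/m!$ and $R_0=\prod_{i,\sigma}[\sigma]_i$. By Lemma \ref{energy}, two
applications of Lemma \ref{monotone}, and Lemma \ref{initial}, it suffices to bound
$\int e^{-t\Psi_{R_0}}d\ga_*^{m+1}$.

We have $\Psi_{R_0}=\sum_{i,\sigma}\Psi_{[\sigma]_i}$. The rows of the matrix defining
$[\sigma]_i(Hf+\de g)$ are independent Gaussian vectors with covariance
$S+\de^2S'$. Here $S$ is a Gram matrix with $\det S=|[\sigma]_i(f)|^2$, and $S'$ is
diagonal with entries at least $1/D$. Hence
\begin{align*}
\Psi_{[\sigma]_i}(f)&=\kappa+\log\det(S+\de^2S')\\
&\ge\kappa+\max\big\{\log|[\sigma]_i(f)|^2,\ (m+1)\log(\de^2/D)\big\}\,.
\end{align*}
Let $\Sigma'$ consist of the simplices all of whose vertices satisfy $D_\al=D$. There
are at most $C(D-1)n^{m-1}$ other simplices, and for those we use the second term in
the maximum. For $\sigma\in\Sigma'$ we use the first term. The vectors
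$(c_{i\al}(f_0),\dots,c_{i\al}(f_m))$ with $D_\al=D$ and $1\le i\le D$ are independent
standard Gaussians. We can therefore apply Lemma \ref{dets} separately for each $i$.
\end{proof}

\section{Exponential moments of the energy}

We now prove Theorem \ref{key}. The measure $\ga_N$ is in general far from $\ga_*$.
However, as $\theta\to1$, the cost of changing the Gaussian measure is exactly
compensated by the change in the energy.

\subsection{The case $k=m$}\label{s-km}

Given $N$, let $n$ and $\zeta$ be as in Lemma \ref{model}(iii), and put
$U=\zeta\cdot H^0(M,L^N)\subset W_n$. Its orthogonal complement $U^\perp$ with respect
to $\|\cdot\|_*$ has dimension $O(N^{m-1})$. Note also that $p_n/a_N\to1$. By Lemma
\ref{model}(ii), there is a constant $b\ge0$ such that
$$\|\zeta s\|_*^2\le e^{bqn}\|s\|_N^2\qquad(s\in H^0(M,L^N))\,.$$
By Lemma \ref{model}(i), we can choose $\de=e^{-A'N}\le1$, with $A'$ independent of
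$N$, so that
\begin{equation}\label{delta}
\de^2K_n\le e^{-bqn-AN}\,.
\end{equation}

We consider two hermitian norms on $W_n=U\oplus U^\perp$:
$$\|\zeta s+t\|_1^2=\|s\|_N^2+\de^{-2}\|t\|_*^2\,,\qquad
\|f\|_2^2=e^{-bqn}\|f\|_*^2\,.$$
Denote their unit balls by $B_1,B_2$ and their Gaussian measures by $\nu_1,\nu_2$. We
have $\|\cdot\|_2\le\|\cdot\|_1$. The splitting is orthogonal for both norms, and
$U^\perp$ contributes $O(N^m)$ to $\log(\vol B_2/\vol B_1)$. If $\|\zeta s\|_2\le1$, then
Lemmas \ref{model}(i) and \ref{division} give $\|s\|_{N(v+b)}\le e^{o(N)}$. By Theorem
\ref{bb} and (\ref{compare}), we conclude that
\begin{equation}\label{change}
\nu_1^{m+1}\le\exp\Big(p_n\big(\ecal(v+b)-\ecal(u)\big)+o(a_N)\Big)\,\nu_2^{m+1}\,.
\end{equation}

Let $f_j=\zeta s_j+t_j$ $(0\le j\le m)$ be independent with law $\nu_1$, so that the
$s_j$ have law $\ga_N$, and put $\hat f=e^{-bqn/2}f$. The event
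$$\sum_j\|t_j\|_*^2\le2(m+1)\de^2\dim W_n$$
is independent of $s$, and its probability is at least $\frac12$. On this event,
Lemma \ref{model}(i) and (\ref{delta}) give
$$e^{qn(\psi_{\hat f}+b)}=\sum_j|f_j|^2+e^{bqn}\de^2K_n
\le2\sum_j|s_j|^2+CN^me^{-AN}\le C'N^me^{N\phi_s^A}\,.$$
Since $\phi_s^A\ge-A$ and $N\le qn\le N+C$, it follows that
$\psi_{\hat f}+b\le\phi_s^A+o(1)$, uniformly in $s$. Hence for fixed $0<\theta<1$,
$$\E e^{-\theta p_n\ecal(\phi_s^A)}\le
e^{o(a_N)}\int e^{-\theta p_n\ecal(\psi_{\hat f}+b)}\,d\nu_1^{m+1}(f)\,.$$
Under $\nu_2^{m+1}$, the tuple $\hat f$ has law $\ga_*^{m+1}$. Thus (\ref{change}) and
Theorem \ref{special} yield
$$\log\E e^{-\theta p_n\ecal(\phi_s^A)}\le
p_n\big[(1-\theta)\ecal(v+b)-\ecal(u)\big]+o(a_N)\,.$$
Finally, $-\ecal(\phi_s^A)\le AV$, and $a_N>\theta p_n$ for large $N$. Therefore
$$\limsup_{N\to\infty}\frac1{a_N}\log\E e^{a_N(\ecal(u)-\ecal(\phi_s^A))}
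\le(1-\theta)\big(\ecal(v+b)+AV\big)\,.$$
Letting $\theta\to1$, we obtain Theorem \ref{key} for $k=m$.

For projective space we shall also need a cruder bound without truncation.

\begin{lem}\label{untruncated}
If $(M,L)=(\CP^m,\ocal(1))$ and $k=m$, then
$\E e^{-a_N\ecal(\phi_s)/2}\le e^{Ca_N}$.
\end{lem}

\begin{proof}
Here $q=D=1$, and we can take $n=N$ and $\zeta=1$, so that $\nu_1=\ga_N$. The bound of
Theorem \ref{special} is now independent of $\de$. As $\de\to0$, the functions
$\psi_{\hat s}+b$ decrease uniformly to $\phi_s+N^{-1}\log(m+1)$ for almost every $s$.
The lemma follows from (\ref{change}), Theorem \ref{special} with $\theta=\frac12$,
and monotone convergence.
\end{proof}

\subsection{The general case}

For $i\in\Z/(k+1)\Z$, let $\phi_i$ denote the potential of the $(m+1)$-tuple
$(s_i,s_{i+1},\dots,s_{i+m})$. The average of the functions $e^{N\phi_i}$ is
$e^{N\phi_s}$, so the average of the functions $e^{N\phi_i^A}$ is at most
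$2e^{N\phi_s^A}$. By Jensen's inequality,
$\phi_s^A+N^{-1}\log2\ge\frac1{k+1}\sum_i\phi_i^A$. Since $\ecal$ is increasing and
concave,
$$a_N\big(\ecal(u)-\ecal(\phi_s^A)\big)\le
\frac{N^{m+1}}{m!}\sum_i\big(\ecal(u)-\ecal(\phi_i^A)\big)+o(a_N)\,.$$
We now use Finner's inequality \cite{Fi}: if $F_i\ge0$ are functions of independent
random variables, and each variable occurs in $m+1$ of the $F_i$, then
$\E\prod F_i\le\prod(\E F_i^{m+1})^{1/(m+1)}$. We take
$$F_i=\exp\Big(\frac{N^{m+1}}{m!}\big(\ecal(u)-\ecal(\phi_i^A)\big)\Big)\,.$$
By \S\ref{s-km}, $\E F_i^{m+1}\le e^{o(N^{m+1})}$, with a bound independent of $i$ and
$k$. Hence $\E\prod F_i\le e^{o(a_N)}$, and the proof of Theorem \ref{key} is
complete. \qed

\section{The large deviation principle}

\subsection{Proof of Theorem \ref{main}}

Multiplying the norms by $e^{cN}$ changes $u$ by a constant, and it affects neither
$I$ nor the law of $\T_s$. We may therefore assume that $u\le-1$. Clearly
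$I(\T(u))=0$, and by Lemma \ref{cont}(i), $I$ has no other zero.

\medskip\noindent{\it The upper bound.\/} Let $\fcal\subset\tcal$ be closed. We may
suppose that $\inf_\fcal I>0$, and we fix $0<\ell<\inf_\fcal I$. By (\ref{rate}) and
the compactness of $\fcal$, there is a $\rho>0$ such that
\begin{equation}\label{gap}
\phi\in\pcal,\quad\phi\le u,\quad\dist(\T(\phi),\fcal)\le\rho
\quad\Longrightarrow\quad\ecal(u)-\ecal(\phi)>\ell\,.
\end{equation}
Let $A_0$ be given by Lemma \ref{cont} for this $\rho$ and for $B=\ell-\ecal(u)$. Fix
$A\ge\max(A_0,-\min u)$ and $0<\ep<1$.

Suppose that $\T_s\in\fcal$ and $\phi_s\le u+\ep$. We claim that
\begin{equation}\label{deficit}
\ecal(u)-\ecal(\phi_s^A)\ge\ell-\ep V\,.
\end{equation}
This is clear if $\ecal(\phi_s^A)<-B$. Otherwise, Lemma \ref{cont}(ii) gives
$\dist(\T(\phi_s^A),\fcal)\le\rho$, and (\ref{deficit}) follows by applying
(\ref{gap}) to $\phi=\phi_s^A-\ep$.

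By Theorem \ref{key} and Markov's inequality, the probability of (\ref{deficit}) is at
most $\exp(-a_N(\ell-\ep V)+o(a_N))$. Together with Lemma \ref{sup}, this gives
$$\limsup_{N\to\infty}a_N^{-1}\log\Prob(\T_s\in\fcal)\le-\ell+\ep V\,.$$
We let $\ep\to0$ and $\ell\to\inf_\fcal I$.

Since $I$ is lower semicontinuous, it has a positive infimum on every closed set not
containing $\T(u)$. The upper bound thus shows that $\T_s\to\T(u)$ in probability.
This conclusion holds for every potential in $\pcal$ and every sequence of norms with
that potential.

\medskip\noindent{\it The lower bound.\/} Let $\ucal\subset\tcal$ be open, and let
$\phi\in\pcal$ satisfy $\phi\le u$ and $\T(\phi)\in\ucal$. Choose hermitian norms
$\|\cdot\|_N'$ with potential $\phi$. After multiplying them by factors $e^{o(N)}$, we
have $\|\cdot\|_N\le\|\cdot\|_N'$. Let $\Prob'$ be the law of a $(k+1)$-tuple in the
new ensemble. By (\ref{compare}) and Theorem \ref{bb},
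$$\Prob(\T_s\in\ucal)\ge
\exp\Big(-a_N\big(\ecal(u)-\ecal(\phi)\big)-o(a_N)\Big)\,\Prob'(\T_s\in\ucal)\,.$$
We have just seen that $\Prob'(\T_s\in\ucal)\to1$. By (\ref{rate}), the infimum of
$\ecal(u)-\ecal(\phi)$ over all such $\phi$ equals $\inf_\ucal I$. \qed

\subsection{Green currents}

We next prove Theorem \ref{dyn}. We may take $h$ to be the Fubini-Study metric and
assume that $u\le-1$. We have $G_s=\om_\psi$, where
$$\psi=\sum_{l=0}^\infty N^{-l}\,\phi_s\circ\Phi_s^{\circ l}\in\pcal\,,\qquad
\psi-\phi_s=\frac1N\,\psi\circ\Phi_s\,.$$
Recall that $\Phi_s$ has topological degree $N^m$, that $\Phi_s^*\om=N\om_s$, and that
$\Phi_s^*\om_\psi=N\om_\psi$. Hence (\ref{cocycle}) gives
$\ecal(\psi)-\ecal(\phi_s)=N^{-1}\ecal(\psi)$, that is,
$$\ecal(\psi)=\frac N{N-1}\,\ecal(\phi_s)\,.$$
(Compare the resultant formula of \cite{BaB}.)

Fix $B,\rho>0$. If $\phi_s\le0$ and $\ecal(\phi_s)\ge-B$, then $\psi\le\phi_s$,
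$\ecal(\psi)\ge-2B$ and $\ecal(\phi_s)-\ecal(\psi)\le B/(N-1)$. For large $N$, Lemma
\ref{cont}(i) then gives $\dist(\T(\psi),\T_s)\le\rho$. By Lemmas \ref{sup} and
\ref{untruncated},
$$\limsup_{N\to\infty}a_N^{-1}\log\Prob\big(\dist(\T(\psi),\T_s)>\rho\big)\le C-B/2\,.$$
As $B$ is arbitrary, $\T(\psi)$ and $\T_s$ are exponentially equivalent. They therefore
satisfy the same LDP \cite[Theorem 4.2.13]{DZ}. \qed

\subsection{The rate function}\label{s-rate}

The following lower bound for $I$ involves only the measure $T_m$.

\begin{lem}\label{lower}
For all $\psi\in\pcal$ and $\T\in\tcal$,
$$m\,I(\T)\ge\ecal(\psi)-\ecal(u)+\int_M(u-\psi)\,T_m\,.$$
\end{lem}

\begin{proof}
Let $\phi\in\pcal$ with $\phi\le u$. By (\ref{cocycle}), we have
$\int(u-\phi)\om_\phi^m\le(m+1)(\ecal(u)-\ecal(\phi))$. Inserting this in
(\ref{concave}), we obtain
$$m\big(\ecal(u)-\ecal(\phi)\big)\ge\ecal(\psi)-\ecal(u)+\int_M(u-\psi)\,\om_\phi^m\,.$$
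Since $u-\psi$ is continuous, we can pass to the limit in (\ref{rate}).
\end{proof}

\noindent{\it Proof of Corollary \ref{kac}:\/} With the notation of (\ref{ur}), we have
$u=u_1$. Let $\beta=p^{1/m}$ and $\psi_{r,p}=\beta u_r+(1-\beta)u\le u$. The function
$u-\psi_{r,p}$ vanishes outside $P_1$, and it equals $2\beta\log\frac1r$ on
$\overline{P_r}$. On $P_1$ we have $\om_u=0$, and $\om_{\psi_{r,p}}^m$ is $p$ times the
Haar probability measure of the torus $\{|z_1|=\cdots=|z_m|=r\}$. Thus by
(\ref{cocycle}),
$$\ecal(u)-\ecal(\psi_{r,p})=J(r,p):=\frac2{m+1}\,p^{1+1/m}\log\frac1r\,.$$
On the closed set $\{T_m(\overline{P_r})\ge p\}$, Lemma \ref{lower} with
$\psi=\psi_{r,p}$ gives $mI\ge-J(r,p)+(m+1)J(r,p)$, so that $I\ge J(r,p)$. On the other
hand, the open set $\{T_m(P_r)>p\}$ contains $\T(\psi_{r',p'})$ whenever $0<r'<r$ and
$p<p'<1$. The infimum of $I$ over each of the two sets is therefore $J(r,p)$, and the
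corollary follows from Theorems \ref{main} and \ref{dyn}. \qed

\medskip
Finally we show that the passage to the limit in (\ref{rate}) cannot be omitted.

\begin{theo}\label{defect}
Let $m\ge2$ and $u=0$, and let $\psi\in\pcal$ be smooth, nonconstant and nonpositive.
Then
$$0<I\big(\om,\ \om\wedge\om_\psi,\ \dots,\ \om\wedge\om_\psi^{m-1}\big)
\le-\ecal(\psi)\,.$$
\end{theo}

\begin{proof}
By \cite{SZ1}, there are sections $\zeta_l\in H^0(M,L^l)$ whose normalized zero currents
tend to $\om$. We normalize them so that $\sup|\zeta_l|=1$. Then
$\chi_l=\frac1l\log|\zeta_l|^2\to0$ in $\mathcal L^1$. Let
$\phi_l=\max(\chi_l,\psi)\in\pcal$. We have $\psi\le\phi_l\le0$ and $\om_{\phi_l}\to\om$.
We claim that
$$\om_{\phi_l}^j=\om_{\phi_l}\wedge\om_\psi^{j-1}\qquad(1\le j\le m)\,.$$
Near the zero set of $\zeta_l$ this is clear, since $\phi_l=\psi$ there. Off the zero set
we have $\om_{\phi_l}=dd^cg$, where $g=\max(\psi-\chi_l,0)$. Since $\phi_l=\psi$ on the open
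set $\{g>0\}$, we get
$\om_{\phi_l}^j=dd^c(g\,\om_{\phi_l}^{j-1})=dd^c(g\,\om_\psi^{j-1})$, which proves the
claim. Thus $\T(\phi_l)$ converges to the given tuple, and
$-\ecal(\phi_l)\le-\ecal(\psi)$. The rate is positive because
$\om\wedge\om_\psi\ne\om^2$.
\end{proof}

\begin{rem}
Nothing of this kind happens when $m=1$. Weak convergence of measures is then equivalent
to $\mathcal L^1$ convergence of their normalized potentials. The extension of $\ecal$ to
singular potentials is upper semicontinuous, and it is continuous along decreasing
sequences \cite{BBGZ}. Hence $I(\mu)=\ecal(u)-\ecal(\phi)$, where $\om_\phi=\mu$ and
$\sup(\phi-u)=0$. On $\CP^1$ this is the rate function found in \cite{ZZ} for the zeros
of one polynomial.
\end{rem}

\end{document}
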